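\documentclass[a4paper, 11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\FX{F\langle X\rangle}
\newcommand\ve{\varepsilon}
\newcommand\vp{\varphi}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Short proofs of two theorems on Jordan homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bre\v sar and Zelmanov proved that, in characteristic not $2$, a Jordan epimorphism from a unital algebra equal to its commutator ideal is the sum of a homomorphism and an antihomomorphism. Nam removed the surjectivity assumption. We give a short proof of this stronger result that relies on no earlier theorem. We also treat the theorem of Bre\v sar and Zelmanov on T-ideals, replacing the tetrad-eating ideal by a direct calculation. Examples show that the statement of that theorem has to be corrected in two places. In particular, for algebras with involution, $2\times2$ matrices must be replaced by $4\times 4$ matrices.
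\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is a field with char$(F)\ne2$, and $A$ and $B$ are associative $F$-algebras. Let $J$ stand for $A$ itself, or for the space $H(A,*)$ of symmetric elements with respect to an involution $*$ of $A$. A {\bf Jordan homomorphism} is a linear map $\vp:J\to B$ preserving the product $x\circ y=xy+yx$. We write $\langle S\rangle$ for the subalgebra generated by a set $S$, and $K(A)$ for the {\bf commutator ideal} of $A$, the ideal generated by all $[x,y]=xy-yx$.

The problem of expressing such maps through homomorphisms and antihomomorphisms goes back to, among others, N.\ Jacobson and C.\ E.\ Rickart \cite{JR} and I.\ N.\ Herstein \cite{Her}; its history is told in \cite{BZs}. Following \cite{BZ}, we call $\vp$ {\bf standard} in these two situations:
\begin{enumerate}
\item[(a)] $J=A$ and $\vp=\vp_1+\vp_2$, where $\vp_1$ is a homomorphism, $\vp_2$ is an antihomomorphism, and their images annihilate each other on both sides;
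\item[(b)] $J=H(A,*)$ and $\vp$ is the restriction of a homomorphism $A\to B$.
\end{enumerate}

Two papers are closest to ours. In \cite[Theorem 2.10]{BZ}, M.\ Bre\v sar and E.\ Zelmanov showed that Jordan epimorphisms $A\to B$ are standard if $A$ is unital and $A=K(A)$. Their proof goes through powers of commutators, Kaplansky's theorem, biderivations and Jordan ideals. Their second main result \cite[Theorem 3.1]{BZ} asserts that, up to an annihilator, every Jordan homomorphism is standard on the values of a certain large T-ideal. Like the earlier work of K.\ McCrimmon \cite{Mc}, it depends on the tetrad-eating ideal of \cite{Z}.

In \cite[Theorem C]{N}, Cao Minh Nam proved the first theorem without assuming surjectivity. He starts from a theorem on cyclic maps \cite[Theorem 2.1]{B1}, constructs an alternating $4$-linear map, and analyses it by a calculation in six variables followed by inductions on word length. He also needs \cite[Lemma 2.4]{BZ}, and hence Kaplansky's theorem.

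In Section \ref{sec2} we prove the first theorem in Nam's form (Theorem \ref{t1}) using none of these tools. The idea is that certain inner derivations are self-adjoint for a bilinear map attached to $\vp$. Their commutators are then both self-adjoint and skew-adjoint, so they lie in the radical of that map.

In Section \ref{sec3} we turn to the second theorem. It is not correct as printed, and we prove it with two amendments (Theorem \ref{t2}). First, the annihilator has to be taken in an intermediate algebra, as it is in the proof given in \cite{BZ}. Second, for $J=H(A,*)$ the identities of $2\times2$ matrices have to be replaced by those of $4\times4$ matrices. Examples \ref{ex1} and \ref{ex2} show that these changes are unavoidable. For $J=A$ the theorem follows at once from Section \ref{sec2}, even with $1\times 1$ matrices. For $J=H(A,*)$ we use one explicit polynomial and no Jordan structure theory.

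\section{Jordan homomorphisms on algebras with no commutative quotients}\label{sec2}

In this section $A$ is unital, $\vp:A\to B$ is a Jordan homomorphism, and $\bar x=\vp(x)$. Since $2xyx=x\circ(x\circ y)-x^2\circ y$, we have
\begin{equation}\label{triple}
\vp(xyx)=\bar x\bar y\bar x\quad\mbox{and}\quad \vp(xyz+zyx)=\bar x\bar y\bar z+\bar z\bar y\bar x.
\end{equation}
We replace $B$ by $\langle\vp(A)\rangle$. By \eqref{triple}, the idempotent $\vp(1)$ is then the unity of $B$. Set
$$\alpha(x,y)=\vp(xy)-\bar x\bar y,\qquad \beta(x,y)=\vp(xy)-\bar y\bar x,$$
and let $V$ and $W$ be the linear spans of the values of $\alpha$ and $\beta$, respectively. Both maps are skew-symmetric, and $\alpha(x,y)+\beta(x,y)=\vp([x,y])$. Passing from $B$ to the opposite algebra interchanges $\alpha$ and $\beta$.

The calculation behind (a) below also occurs in the proof of \cite[Theorem 3.13]{B2}.

\begin{lemma}\label{l1}
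Let $x,y,z\in A$, and write $c=[x,y]$, $a=\alpha(x,y)$, $b=\beta(x,y)$. Then:
\begin{enumerate}
\item[\rm(a)] $\vp(cz)=b\bar z+\bar za$ and $\vp(zc)=a\bar z+\bar zb$;
\item[\rm(b)] $[\bar z,a]=\alpha(c,z)$ and $[b,\bar z]=\beta(c,z)$;
\item[\rm(c)] $\bar xa=\alpha(x,yx)$;
\item[\rm(d)] $[V,W]$ lies in the center $Z(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By skew-symmetry, $a=\bar y\bar x-\vp(yx)$ and $b=\bar x\bar y-\vp(yx)$. Applying $\vp$ to $cz=(xyz+zyx)-(yx)\circ z$ gives the first formula in (a). Subtracting it from $\vp(c\circ z)=(a+b)\circ\bar z$ gives the second. Part (b) follows from (a) and $\bar c=a+b$, and (c) follows from $\vp(xyx)=\bar x\bar y\bar x$.

Let $c',a',b'$ correspond to another pair $x',y'$. By (a),
\begin{align*}
\vp((cz)c')&=a'(b\bar z+\bar za)+(b\bar z+\bar za)b',\\
\vp(c(zc'))&=b(a'\bar z+\bar zb')+(a'\bar z+\bar zb')a.
\end{align*}
Hence $[a',b]\bar z+\bar z[a,b']=0$. The case $z=1$ gives $[a',b]=-[a,b']$, so $[a,b']$ commutes with every $\bar z$. This proves (d).
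\end{proof}

Put $A^{(0)}=A$ and $A^{(n+1)}=[A^{(n)},A^{(n)}]$. These spaces are Lie ideals of $A$, so each $A^{(n)}A$ is a two-sided ideal. The next lemma is the heart of the proof.

\begin{lemma}\label{l2}
If $f,g\in A^{(4)}$, then $\beta(f,g)V=V\beta(f,g)=(0)$ and $\alpha(f,g)W=W\alpha(f,g)=(0)$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $\beta(f,g)$. Let $S$ be the centralizer of $V$ in $B$. By Lemma \ref{l1}\,(d) and the Jacobi identity, $[W,V+W]\subseteq S$. If $c,c'$ are commutators, then $\beta(c,c')\in[W,V+W]$ by Lemma \ref{l1}\,(b). Using (b) once more, we find for every $e\in A^{(2)}$ an element $w_e\in S$ such that
$$\beta(e,x)=[w_e,\bar x]\quad\mbox{for all $x\in A$.}$$

Fix $w\in S$ and $y\in A$, and consider the bilinear map
$$\omega(x,z)=[w,\bar x]\,\alpha(z,y).$$
Let $e\in A^{(2)}$. We have $\vp([e,x])=\alpha(e,x)+[w_e,\bar x]$, and $\bar x\alpha(x,y)\in V$ by Lemma \ref{l1}\,(c). As $w$ and $w_e$ commute with $V$,
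$$\omega(x,x)=[w,\bar x\alpha(x,y)]=0\quad\mbox{and}\quad \omega([e,x],x)=[w,[w_e,\bar x\alpha(x,y)]]=0.$$
Linearizing both equations, we get
$$\omega([e,x],z)=-\omega([e,z],x)=\omega(x,[e,z]).$$
Thus $\ad e$ is self-adjoint with respect to $\omega$ for every $e\in A^{(2)}$. A commutator of self-adjoint operators is skew-adjoint. For $e\in A^{(3)}$, the operator $\ad e$ is therefore both self-adjoint and skew-adjoint, so $\omega([e,x],z)=0$ for all $x,z$.

Since $g\in[A^{(3)},A]$ and $y$ is arbitrary, this gives $[w,\bar g]V=(0)$. Taking $w=w_f$, we obtain $\beta(f,g)V=(0)$. Finally, $\beta(f,g)\in S$ because $f$ and $g$ are sums of commutators, so $V\beta(f,g)=(0)$ as well.
\end{proof}

Let $P$ and $Q$ be the ideals of $B$ generated by $\beta(A^{(4)},A^{(4)})$ and $\alpha(A^{(4)},A^{(4)})$, respectively. Lemma \ref{l1}\,(b) shows that $VB=BV$ and $WB=BW$; in particular, $Q\subseteq VB$ and $P\subseteq WB$. Lemma \ref{l2} now yields
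\begin{equation}\label{orth}
PV=VP=QW=WQ=PQ=QP=(0),
\end{equation}
and Lemma \ref{l1}\,(a) yields
\begin{equation}\label{cover}
\vp(A^{(5)}A)\subseteq P+Q.
\end{equation}

The last ingredient is due to Herstein \cite{Her2}. We include its proof.

\begin{lemma}\label{l3}
If $R$ is a prime algebra and $R^{(n)}=(0)$ for some $n$, then $R$ is commutative.
\end{lemma}

\begin{proof}
By downward induction, it suffices to show that a Lie ideal $L$ with $[L,L]\subseteq Z(R)$ is central. Suppose $u\in L$ is not central, and let $d=\ad u$. For every $r\in R$, both $d^2(r)$ and $ud^2(r)=d^2(ur)$ are central. Nonzero central elements of $R$ are not zero divisors, so $d^2=0$. Hence $2d(r)d(s)=d^2(rs)=0$. Replacing $s$ by $ts$ gives $d(r)Rd(s)=(0)$. Thus $d=0$, a contradiction.
\end{proof}

\begin{theorem}\label{t1}
Let $A$ be a unital algebra with $A=K(A)$, and let $\vp:A\to B$ be any Jordan homomorphism. Then $\langle\vp(A)\rangle$ contains a central idempotent $\ve$ such that $x\mapsto\ve\vp(x)$ is a homomorphism and $x\mapsto\vp(x)-\ve\vp(x)$ is an antihomomorphism. In particular, $\vp$ is standard.
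\end{theorem}

\begin{proof}
As above, let $B=\langle\vp(A)\rangle$. If $A^{(5)}A$ were a proper ideal, it would lie in a maximal ideal. The corresponding quotient would be commutative by Lemma \ref{l3}, contrary to $A=K(A)$. So $A^{(5)}A=A$, and \eqref{cover} provides $\ve\in P$ with $1-\ve\in Q$. By \eqref{orth}, $\ve$ acts on both sides as the identity on $P$ and as zero on $Q$. It is therefore a central idempotent of $B=P+Q$. Again by \eqref{orth}, $\ve V=(0)$ and $(1-\ve)W=(0)$, which are the two assertions.
\end{proof}

For surjective $\vp$ this is \cite[Theorem 2.10]{BZ}.

\section{Jordan homomorphisms on T-ideals}\label{sec3}

Algebras are no longer assumed to be unital. Let $\FX$ be the free algebra on $X=\{x_1,x_2,\dots\}$. As in \cite{BZ}, T-ideals are understood to be closed under partial linearization. Accordingly, $T(M_n)$ is the set of elements of $\FX$ vanishing on $n\times n$ matrices over the algebraic closure of $F$. For a T-ideal $G$, put $J_G=G(A)$ if $J=A$, and $J_G=H(G(A),*)$ if $J=H(A,*)$. By $\Ann(C)$ we mean the two-sided annihilator of an algebra $C$ in itself.

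We say that $\vp:J\to B$ is {\bf standard on $J_G$ modulo an annihilator} if $\langle\vp(J)\rangle$ has an ideal $C\supseteq\vp(J_G)$ such that the induced map $J_G\to C/\Ann(C)$ is standard. The proof of \cite[Theorem 3.1]{BZ} arrives at this conclusion with $C$ a subalgebra, denoted there by $B_{T'}$.

\begin{theorem}\label{t2}
There are {\rm T}-ideals $G_1$ and $G_2$ of $\FX$ for which the following hold.
\begin{enumerate}
\item Let $J=A$ and $G=G_1$, or let $J=H(A,*)$ and $G=G_2$. Then every Jordan homomorphism $\vp:J\to B$ is standard on $J_G$ modulo an annihilator.
\item Every element of $T(M_1)$, and hence of $T(M_2)$, is nilpotent modulo $G_1$. Every element of $T(M_4)$ is nilpotent modulo $G_2$.
\end{enumerate}
\end{theorem}

Property (1) passes to smaller T-ideals, so $G_1\cap G_2$ serves both cases at once. If $\langle\vp(J)\rangle$ is semiprime, then $\Ann(C)=(0)$ and $\vp$ itself is standard on $J_G$.

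In proving (1), we adjoin unities to $A$ and $B$ and set $\vp(1)=1$. We may then assume that $B=\langle\vp(J)\rangle$. The ideal $C$ will be contained in $K(B)$, and hence in the algebra generated by the image of the original map.

\begin{proof}[Proof of Theorem \ref{t2} for $J=A$]
Let $G_1$ be generated by the multilinear Lie polynomial whose values span $A^{(5)}$. By Lemma \ref{l3}, all prime quotients of $\FX/G_1$ are commutative. The image of $T(M_1)=K(\FX)$ thus lies in the prime radical, which is nil. This gives (2).

Let $C=P+Q$. The generators of $P$ and $Q$ are commutators or sums of commutators by Lemma \ref{l1}\,(b), so $C\subseteq K(B)$. For $g\in G_1(A)=A^{(5)}A$, use \eqref{cover} to write $\vp(g)=g'+g''$ with $g'\in P$ and $g''\in Q$. By \eqref{orth}, both $P\cap VB$ and $Q\cap WB$ lie in $\Ann(C)$, and so does $P\cap Q$. Hence $g\mapsto g'$ and $g\mapsto g''$ are well-defined linear maps into $C/\Ann(C)$, and their images annihilate each other. Moreover,
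\begin{align*}
(gh)'-g'h'&=\alpha(g,h)-\bigl((gh)''-g''h''\bigr)\in P\cap VB,\\
(gh)''-h''g''&=\beta(g,h)-\bigl((gh)'-h'g'\bigr)\in Q\cap WB.
\end{align*}
So the first map is a homomorphism and the second an antihomomorphism.
\end{proof}

We now consider a Jordan homomorphism $\vp:H\to B$, where $H=H(A,*)$. Define
$$q(x,y,z)=D^2\bigl((D^2z)^2\bigr),\quad\mbox{where } D=\ad[x,y].$$
Since
\begin{equation}\label{D}
Da=x\circ(y\circ a)-y\circ(x\circ a),
\end{equation}
$q$ is a Jordan polynomial. The use of $(D^2z)^2$, and of the fact that tetrads behave like alternating derivations, comes from Zelmanov's construction of tetrad eaters \cite{Z,McZ}. We need none of the results of that theory.

Let $\mathcal F$ be the free algebra with involution on $X$, and let $\mathcal Q$ be its ideal generated by the values of $q^{34}$ on symmetric elements. Set
$$G_2=\mathcal Q\cap\FX.$$
Every map from $X$ to an algebra with involution extends to a $*$-homomorphism of $\mathcal F$. Therefore $G_2$ is a T-ideal, and $G_2(A)$ lies in the ideal of $A$ generated by the values of $q^{34}$ on $H$. The ideal $\mathcal Q$ is invariant under $*$ and under the automorphism $x_i\leftrightarrow x_i^*$, so $G_2(A)$ is $*$-invariant.

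If $F$ is finite, the values of a polynomial are taken to include those of its partial linearizations. All subspaces we construct then commute with extension of scalars. We may thus assume that $F$ is algebraically closed.

Let $U$ be the subalgebra of $A\oplus B\oplus B^{\rm op}$ generated by the elements
$$u(h)=\bigl(h,\vp(h),\vp(h)^{\rm op}\bigr),\quad h\in H.$$
The involution $\tau:(x,y,z^{\rm op})\mapsto(x^*,z,y^{\rm op})$ fixes each $u(h)$, and so acts on $U$. Let $t:U\to A$ and $\chi:U\to B$ be the first two projections. The space $E=u(H)$ contains $1$, is closed under $\circ$, and is mapped bijectively onto $H$ by $t$. Hence
$$H(U,\tau)=E\oplus M,\quad\mbox{where } M=H(U,\tau)\cap\ker t.$$
For $v\in U$, let $\sigma(v)$ be the $M$-component of $v+v^\tau$. Then
\begin{equation}\label{sigma}
\sigma(abc)=0\quad\mbox{and}\quad\sigma(a\circ v)=a\circ\sigma(v)\qquad(a,b,c\in E,\ v\in U).
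\end{equation}

Define $\Delta:E^{\times 4}\to M$ by $\Delta(a,b,c,d)=\sigma(abcd)$. By \eqref{sigma}, $\Delta$ vanishes when two adjacent arguments agree, so it is alternating. Also, $\sigma(abcda)=0$ because $a(bcd+dcb)a\in E$. Applying \eqref{sigma} to $a\circ(abcd)$, we get
$$\Delta(a^2,b,c,d)=a\circ\Delta(a,b,c,d).$$
Consequently, every map $\delta:E\to M$ obtained by fixing three arguments of $\Delta$ satisfies
\begin{equation}\label{der}
\delta(a\circ c)=a\circ\delta(c)+c\circ\delta(a).
\end{equation}

\begin{lemma}\label{l4}
We have $q(x,y,z)\Delta(x,y,a,b)=0$ for all $x,y,z,a,b\in E$.
\end{lemma}

\begin{proof}
Let $\delta(a)=\Delta(x,y,a,b)$. Expanding $\Delta(x^2,y^2,a,b)$ in the two possible orders gives $x\circ(y\circ\delta(a))=y\circ(x\circ\delta(a))$, that is, $D\delta(a)=0$. As $\delta(x)=\delta(y)=0$, it follows from \eqref{D} and \eqref{der} that $\delta(Da)=D\delta(a)=0$.

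Applying the derivation $D$ to \eqref{der}, we get $Da\circ\delta(c)+Dc\circ\delta(a)=0$. With $Da$ in place of $a$ this becomes $D^2a\circ\delta(c)=0$. Thus every element of $D^2(E)$ anticommutes with $\delta(E)$. In particular, $q(x,y,z)$ does. On the other hand, $(D^2z)^2$ and $[x,y]$ commute with $\delta(E)$, and hence so does $q(x,y,z)$. Therefore $2q(x,y,z)\delta(E)=(0)$.
\end{proof}

\begin{lemma}\label{l5}
We have $q(x,y,z)^{16}\Delta(x',y',a,b)=0$ for all $x,y,z,x',y',a,b\in E$.
\end{lemma}

\begin{proof}
Let $\delta$ be obtained by fixing three arguments of $\Delta$. We claim that, for $p\in E$,
\begin{equation}\label{imp}
p\,\delta(E)=(0)\quad\mbox{implies}\quad p^3E\,\delta(E)=(0).
\end{equation}
Indeed, applying $\tau$ gives $\delta(E)p=(0)$. Hence $\delta(p^2)=0$, and then $\delta(p^2\circ a)=0$ for all $a\in E$. Multiplying \eqref{der} by $p$ on the left gives $pa\delta(c)+pc\delta(a)=0$. Substituting $p^2\circ a$ for $a$, we obtain $p^3a\delta(c)=0$, as claimed.

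Write $q=q(x,y,z)$. Linearizing Lemma \ref{l4} in $x$, we get
$$q\Delta(x',y,a,b)+q_1\Delta(x,y,a,b)=0$$
for some $q_1\in E$. Multiply by $q^3$ on the left. The second term disappears by \eqref{imp}, leaving $q^4\Delta(x',y,a,b)=0$. Linearizing this identity in $y$, we get
$$q^4\Delta(x',y',a,b)+q_2\Delta(x',y,a,b)=0$$
for some $q_2\in E$. Now multiply by $q^{12}$ and use \eqref{imp} with $p=q^4$.
\end{proof}

Let $N$ be the ideal of $U$ generated by the values of $q^{32}$ on $E$. Clearly $N^\tau=N$, and $N$ lies in the ideal generated by $[E,E]$.

\begin{lemma}\label{l6}
If $v\in N$, then $v+v^\tau\in E$. Moreover, $N\cap\ker t\subseteq\Ann(N)$.
\end{lemma}

\begin{proof}
Let $M_0$ be the span of the values of $\Delta$, and $E^n$ the span of the associative products of $n$ elements of $E$. Modulo $E^3$, a product $abcd\in E^4$ changes sign when adjacent factors are interchanged. Hence $2abcd\equiv abcd+dcba\equiv\Delta(a,b,c,d)$, and $E^4\subseteq E^3+M_0$. It follows that $E^3+M_0U$ is a right ideal containing $1$, so it equals $U$.

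Let $p=q(x,y,z)^{16}$ with $x,y,z\in E$. By Lemma \ref{l5}, $pM_0=M_0p=(0)$. Therefore $p^2U=p^2E^3$ and
$$\sigma(p^2abc)=p\circ\Delta(p,a,b,c)=0\qquad(a,b,c\in E).$$
So $\sigma$ vanishes on the right ideal $p^2U$. If $\sigma$ vanishes on a right ideal $I$, then it vanishes on the right ideal $EI$, since $\sigma(av)=a\circ\sigma(v)-\sigma(va)$. Hence $\sigma(N)=(0)$, which is the first assertion.

If $v\in N\cap\ker t$, then $v+v^\tau\in E\cap\ker t=(0)$. For $a\in E$ the same applies to $va$, so $va=-(va)^\tau=av$. Thus $N\cap\ker t$ is an ideal contained in $Z(U)$. For $v$ in this ideal and $a,b\in E$, we get $v[a,b]=[va,b]=0$. Hence $v$ annihilates $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2} for $J=H(A,*)$]
Let $C=\chi(N)$. By Lemma \ref{l6},
$$\psi:t(N)\to C/\Ann(C),\qquad \psi(t(v))=\chi(v)+\Ann(C),$$
is a well-defined homomorphism. Suppose $h=t(v)$ is symmetric, with $v\in N$. Then $v+v^\tau\in E\cap N$ is mapped by $t$ to $2h$, so it equals $2u(h)$. Hence $u(h)\in N$, $\vp(h)\in C$, and $\psi(h)=\vp(h)+\Ann(C)$.

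To prove (1), it remains to show that $G_2(A)\subseteq t(N)$. Splitting elements of $A$ into symmetric and skew-symmetric parts, we see that $[A,H]\subseteq\langle H\rangle=t(U)$. For $x,y\in H$ and $a\in A$ we thus have $a[x,y]=[ax,y]-[a,y]x\in t(U)$. So if $q=q(x,y,z)$ with $x,y,z\in H$, then $Aq\subseteq t(U)$ and, applying $*$, also $qA\subseteq t(U)$. Therefore
$$Aq^{34}A\subseteq t(U)\,q^{32}\,t(U)\subseteq t(N),$$
as required.

For (2), note that $q$ has a non-nilpotent value on symmetric $3\times3$ matrices:
\begin{equation}\label{value}
q(e_{11},\,e_{12}+e_{21},\,e_{13}+e_{31})=2(e_{22}-e_{11}).
\end{equation}
We use two classical facts. An algebra with involution whose symmetric elements satisfy a nonzero polynomial identity is a PI-algebra \cite{Am}. In a finitely generated PI-algebra over an algebraically closed field $F$, an element is nilpotent if it is killed by all epimorphisms onto matrix algebras $M_n(F)$ \cite{AP}.

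Let $f(x_1,\dots,x_m)\in T(M_4)$, and let $R$ be the subalgebra of $\mathcal F/\mathcal Q$ generated by the images of $x_i$ and $x_i^*$, $i\le m$. Its symmetric elements satisfy $q^{34}=0$, so $R$ is a PI-algebra. Suppose $R/I\cong M_n(F)$. Then $R/(I\cap I^*)$ is $M_n(F)$ with the transpose or the symplectic involution, or $M_n(F)\oplus M_n(F)^{\rm op}$ with the exchange involution. For $n\ge5$, each of these contains a $*$-subalgebra isomorphic to $M_3(F)$ with the transpose involution (in the symplectic case $n\ge6$, and we take the matrices ${\rm diag}(y,y)$). This contradicts \eqref{value}. Hence $n\le4$, and $f$ vanishes on $R/I$. Consequently, a power of $f$ lies in $\mathcal Q\cap\FX=G_2$.
\end{proof}

We finish by justifying the two amendments. The first example is classical (see \cite{Jac} for Jordan algebras of bilinear forms), but it is missing from the list of algebras at the end of the proof of \cite[Theorem 3.1]{BZ}.

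\begin{example}\label{ex1}
In $M_2(F)$, let $s_1=e_{11}-e_{22}$, $s_2=e_{12}+e_{21}$ and $s_3=s_1s_2$. Equip $A=M_2(F)\otimes M_2(F)\cong M_4(F)$ with the tensor product of the transpose and the symplectic involution. Then $H(A,*)$ has a basis consisting of $1$ and
$$v_1=s_1\otimes1,\quad v_2=s_2\otimes1,\quad v_3=s_3\otimes s_1,\quad v_4=s_3\otimes s_2,\quad v_5=s_3\otimes s_3.$$
The $v_i$ anticommute and have squares $\pm1$. So $\vp(1)=1$, $\vp(v_i)=-v_i$ defines a Jordan homomorphism $H(A,*)\to A$. It does not extend to a homomorphism, because $v_1v_2v_3v_4v_5=-1$.

Every subalgebra containing $\vp(1)$ has trivial annihilator, and $A$ is simple. Hence any T-ideal $G$ with property (1) for $J=H(A,*)$ vanishes on $M_4(F)$. But $T(M_3)$ does not vanish on $M_4(F)$, so some element of $T(M_3)\subseteq T(M_2)$ takes the value $1$ there. This element is not nilpotent modulo $G$. Thus $T(M_4)$ in Theorem \ref{t2} cannot be replaced by $T(M_3)$ or $T(M_2)$.
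\end{example}

\begin{example}\label{ex2}
The abstract of \cite{BZ} corresponds to the choice $C=\langle\vp(J)\rangle$, and the literal wording of \cite[Theorem 3.1]{BZ} to $C=\langle\vp(J_G)\rangle$. Neither choice works for a nonzero T-ideal $G$.

For the first, take the map of \cite[Proposition 3.12]{BZ}, defined over an infinite field, and adjoin unities. Then $\langle\vp(J)\rangle$ has trivial annihilator, while the obstruction exhibited there to being standard on $G(A)$ is unaffected.

For the second, let $A=\FX$, let $\vp:A\to A\oplus A^{\rm op}$ be given by $\vp(a)=(a,a^{\rm op})$, and let $C=\langle\vp(G)\rangle$. As $A$ is a domain, $\Ann(C)=(0)$. Suppose $\vp|_G=\vp_1+\vp_2$ is a standard decomposition with values in $C$. Projecting onto the two domains $A$ and $A^{\rm op}$, and using that $G$ is noncommutative, we find that $\vp_1(g)=(g,0)$ for all $g\in G$. However, every $(a,b^{\rm op})\in C$ satisfies $a-b\in G^2$. So $G=G^2$, which is impossible by degrees.
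\end{example}

\end{document}
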